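\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fr}[1]{\left|\left\langle #1\right\rangle\right|}

\title{On the Paper--Folding Counterexample to the\\ $t$--adic Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$--adic Littlewood Conjecture ($t$--LC) over a field $\K$ predicts that every formal Laurent series $\Theta$ satisfies
$$\inf_{N\neq 0,\,k\ge 0}|N|\cdot\fr{Nt^k\Theta}\,=\,0,$$
where $N$ runs over $\K[t]$. Adiceam, Nesharim and Lunnon showed with the help of a computer that this infimum equals $2^{-4}$ for the Paper--Folding series over $\F_3$. Lai and Sprang later obtained the lower bound by infinite descent.

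This note gives a direct proof. For each pair $(N,k)$, an \emph{explicit} linear combination of the first $\deg N+4$ coefficients of the fractional part is shown to equal $\pm(a^2+b^2)$ with $(a,b)\neq(0,0)$. No descent, determinant or machine computation is needed. Other odd characteristics are treated in the same way.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $|\langle x\rangle|$ for the distance between a real number $x$ and the nearest integer. The \emph{Littlewood Conjecture} predicts that, whatever the real numbers $\alpha$ and $\beta$, the product $m\cdot|\langle m\alpha\rangle|\cdot|\langle m\beta\rangle|$ takes arbitrarily small values as $m$ runs over the positive integers. Replacing the last factor with the $p$--adic absolute value of $m$ gives the \emph{$p$--adic Littlewood Conjecture} of De Mathan and Teuli\'e~\cite{MT04}. In both problems, the exceptions form a set of Hausdorff dimension zero~\cite{EKL,EK07}.

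\paragraph{}
The second problem has an analogue for formal power series. Given a field $\K$ and a non--zero series $\Theta=\sum_{n\ge -h}\theta_nt^{-n}$ in $\K((t^{-1}))$ with $\theta_{-h}\ne0$, set $|\Theta|=2^h$, and set $|0|=0$. The \emph{fractional part} of $\Theta$ is $\langle\Theta\rangle=\sum_{n\ge1}\theta_nt^{-n}$. Let
$$c_\K(\Theta)\,=\,\inf_{N\neq0,\,k\ge0}|N|\cdot\fr{Nt^k\Theta},$$
where $N$ is a polynomial in $\K[t]$ and $k$ an integer. The \emph{$t$--adic Littlewood Conjecture} ($t$--LC), also formulated in~\cite{MT04}, is the claim that $c_\K(\Theta)=0$ for all $\Theta$.

\paragraph{}
Counterexamples over infinite fields go back to~\cite{MT04,BM08}. The first one over a finite field is due to Adiceam, Nesharim and Lunnon~\cite{ANL}, who worked in characteristic 3. Garrett and Robertson~\cite{GR} then dealt with characteristics 5, 7 and 11, Adiceam and Badziahin~\cite{AB} with all those congruent to 3 modulo 4, and Lai and Sprang~\cite{LS} with all odd ones. The argument of Lai and Sprang, which was extended to a larger family of series in~\cite{BPZ}, appears to be the simplest so far. It is also the closest to the one below, and the two are compared at the end of Section~\ref{sec:reduction}.

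\paragraph{}
The purpose of this note is to derive the main theorem of~\cite{ANL}, exact constant included, from a single identity. The \emph{Paper--Folding sequence} $(f_n)_{n\ge1}$ is defined by writing $n=2^v(2m+1)$ with $v,m\ge0$ and setting
\begin{equation}\label{eq:deff}
f_n\,=\,\begin{cases}0&\text{if $m$ is even;}\\ 1&\text{if $m$ is odd.}\end{cases}
\end{equation}

\begin{thm}[Adiceam, Nesharim and Lunnon]\label{thm:main}
Over $\F_3$, the series $\Phi=\sum_{n\ge1}f_nt^{-n}$ satisfies
$$\inf_{N\neq0,\,k\ge0}|N|\cdot\fr{Nt^k\Phi}\,=\,2^{-4}.$$
In particular, it is a counterexample to $t$--LC.
\end{thm}

The proof is contained in Sections~\ref{sec:reduction} and~\ref{sec:multiplier} and uses no outside result. As enlarging the ground field does not alter the infimum (see Lemma~\ref{lem:extension}), one also recovers the following statement from~\cite{ANL}:

\begin{coro}
The series $\Phi$ is a counterexample to $t$--LC over every field of characteristic~3.
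\end{coro}

\section{Reduction of the Problem to the Existence of certain Multipliers}\label{sec:reduction}

To a series $\Theta=\sum_{n\ge1}\theta_nt^{-n}$ over $\K$, attach the linear form
$$L_\Theta:t\K[t]\to\K,\qquad L_\Theta(t^n)=\theta_n\quad(n\ge1).$$
This is the moment functional familiar from the theory of orthogonal polynomials.

\begin{lem}\label{lem:reduction}
If $P\in\K[t]$ and $M\in t\K[t]$ are such that $L_\Theta(PM)\ne0$, then $\fr{P\Theta}\ge2^{-\deg M}$.
\end{lem}

\begin{proof}
By linearity, $L_\Theta(Pt^n)\neq0$ for some $1\le n\le\deg M$. This number is the coefficient of $t^{-n}$ in $P\Theta$.
\end{proof}

A lower bound thus follows from exhibiting one suitable \emph{multiplier} $M$ of small degree. For the Paper--Folding series, this is done in the next section, where the following is proved:

\begin{thm}\label{thm:multiplier}
Assume that $-1$ is not a square in $\K$. For every non--zero $N\in\K[t]$ and every $k\ge0$, there exists $M\in t\K[t]$ such that
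$$\deg M\le\deg N+4\qquad\text{and}\qquad L_\Phi(t^kNM)\ne0.$$
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
As $-1$ is not a square in $\F_3$, Theorem~\ref{thm:multiplier} and Lemma~\ref{lem:reduction} give $|N|\cdot\fr{Nt^k\Phi}\ge2^{-4}$ for all $N\ne0$ and $k\ge0$. Equality holds for $N=1$ and $k=7$, since $f_8=f_9=f_{10}=0$ and $f_{11}=1$.
\end{proof}

In~\cite{ANL}, the problem is instead expressed in terms of the Hankel determinants of $(f_n)$, the array of which is identified by computer with a substitution tiling made of 2353 tiles.

Lai and Sprang avoid this computation. In characteristic 3 their series is $1/(t-1)-2\Phi$, and \cite[Proposition~2.3]{LS} implies the lower bound in Theorem~\ref{thm:main}. They take, among the multiples of $t^2-1$ giving too good an approximation, one of least degree. A functional equation turns the assumed inequality into two coupled estimates for the even and odd parts of this polynomial, with error terms and shifts depending on the parities of its degree and of $k$. Eliminating the series between these estimates forces a norm form to vanish. This is fed back into the estimates to produce a polynomial of smaller degree, a contradiction.

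The auxiliary factor $t^2-1$ and the use of the norm form of a quadratic extension (here $a^2+b^2$) are thus already present in~\cite{LS}. A norm from $\F_{p^2}$ also occurs in~\cite[Proposition~4]{SS}, which takes the result of~\cite{AB} as an input. What is added here is the closed formula~\eqref{eq:M} for a multiplier and the identity~\eqref{eq:identity} it satisfies. This identity is exact and holds for \emph{every} non--zero $N$, so no approximation property has to be carried from one scale to the next. The minimal counterexample, the coupled estimates and the elimination are therefore all dispensed with.

\section{A Multiplier for the Paper--Folding Series}\label{sec:multiplier}

This section establishes Theorem~\ref{thm:multiplier}. Write $L=L_\Phi$. The powers of 2 are understood to include~1.

\subsection{Differences of the Paper--Folding Sequence}

\begin{lem}\label{lem:differences}
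Let $q$ be a power of 2. Then
\begin{align}
L\big((t^{2q}-1)\,t^n\big)&=0&&\text{if $n\ge1$ and $q\nmid n$;}\label{eq:zero}\\
L\big((t^{2q}-1)\,t^{(2m+1)q}F(t^{2q})\big)&=(-1)^mF(-1)&&\text{if $m\ge0$ and $F\in\K[t]$.}\label{eq:eval}
\end{align}
\end{lem}

\begin{proof}
The left--hand side of~\eqref{eq:zero} is $f_{n+2q}-f_n$. Write $n=2^vu$ with $u$ odd. Since $q\nmid n$, the integer $2q/2^v$ is a multiple of 4. The odd parts $u$ and $u+2q/2^v$ of $n$ and $n+2q$ thus agree modulo 4, whence $f_{n+2q}=f_n$.

It is enough to prove~\eqref{eq:eval} for $F=t^l$. With $s=m+l$, it then reads $f_{(2s+3)q}-f_{(2s+1)q}=(-1)^s$, which is immediate from~\eqref{eq:deff}.
\end{proof}

The lemma says nothing about exponents which are even multiples of $q$. The multiplier is designed so that none of them occurs. This relies on the classical fact, which underlies Graeffe's root--squaring method, that a product $S(t)S(-t)$ is a polynomial in $t^2$.

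\subsection{Building the Multiplier}\label{sub:building}

Fix $N\neq0$ and $k\ge0$. Let $q$ be the largest power of 2 such that $t^{2q}-1$ divides $(t^2-1)N$ (the value $q=1$ has this property), and write
\begin{equation}\label{eq:R}
(t^2-1)N\,=\,(t^{2q}-1)R,\qquad\text{where}\qquad R=\sum_{i=0}^{q-1}t^iR_i(t^q)\quad\text{and}\quad R_i\in\K[t].
\end{equation}
By maximality of $q$, the polynomial $t^{2q}+1$ does not divide $R$. There is thus an index $j$ such that $t^2+1$ does not divide $R_j$. In other words,
$$R_j(t)\equiv a+bt\pmod{t^2+1}\qquad\text{with}\qquad(a,b)\in\K^2\setminus\{(0,0)\}.$$
Choose $e\in\{1,\dots,2q\}$ such that $k+e+j$ is an odd multiple of $q$, say $(2m+1)q$ with $m\ge0$, and set
\begin{equation}\label{eq:M}
M\,=\,t^e\,(t^2-1)\,R_j(-t^q).
\end{equation}

\subsection{Verifying the Properties of the Multiplier}\label{sub:verifying}

\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
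The polynomial $M$ lies in $t\K[t]$ and, from~\eqref{eq:R},
$$\deg M\,\le\,2q+2+\deg R\,=\,\deg N+4.$$
Again from~\eqref{eq:R},
$$t^kNM\,=\,(t^{2q}-1)\sum_{i=0}^{q-1}t^{k+e+i}R_i(t^q)R_j(-t^q).$$
All exponents in the $i^{\textrm{th}}$ term of the sum are positive and congruent to $i-j$ modulo $q$. By~\eqref{eq:zero}, only the term $i=j$ contributes to $L(t^kNM)$. Write $R_j(t)R_j(-t)=F(t^2)$, so that this term is $t^{(2m+1)q}F(t^{2q})$. Modulo $t^2+1$, one has $F(t^2)\equiv(a+bt)(a-bt)\equiv a^2+b^2$; that is, $F(-1)=a^2+b^2$. Equation~\eqref{eq:eval} now gives
\begin{equation}\label{eq:identity}
\boxed{\,L(t^kNM)\,=\,(-1)^m\,(a^2+b^2).\,}
\end{equation}
The right--hand side is non--zero because $(a,b)\ne(0,0)$ and $-1$ is not a square in $\K$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{example}
Over $\F_3$, take $N=(t^2+1)(t^2+t+2)$ and $k=0$. Then $q=2$, $R_0=2+t$ and $R_1=1$. The choice $j=0$ leads to $e=2$, $m=0$ and $M=t^2(t^2-1)(2-t^2)$. Hence $NM=(t^4-1)(4t^2+2t^3-t^5-t^6)$ and
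$$L(NM)\,=\,4(f_6-f_2)+2(f_7-f_3)-(f_9-f_5)-(f_{10}-f_6)\,=\,4+0-0+1\,=\,2^2+1^2.$$
\end{example}

\section{Multipliers over other Ground Fields}

This section is not needed for Theorem~\ref{thm:main}. It shows that the same computation recovers the known extensions of that theorem to the Pagoda sequence and to all odd characteristics.

\subsection{The Paper--Folding and Pagoda Sequences}

The following fact is standard (compare~\cite[Lemma~2.2]{LS}).

\begin{lem}\label{lem:extension}
If $\K\subset\K'$ are fields and $\Theta\in\K((t^{-1}))$, then $c_{\K'}(\Theta)=c_\K(\Theta)$.
\end{lem}

\begin{proof}
Clearly $c_{\K'}(\Theta)\le c_\K(\Theta)$. Given a non--zero $N\in\K'[t]$, choose a $\K$--linear map $\K'\to\K$ which does not vanish at its leading coefficient. Applied to each coefficient, this map sends $N$ to some $N_0\in\K[t]$ of the same degree, and $\langle Nt^k\Theta\rangle$ to $\langle N_0t^k\Theta\rangle$. Hence $\fr{N_0t^k\Theta}\le\fr{Nt^k\Theta}$, and the reverse inequality follows.
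\end{proof}

Up to a shift, the differences $f_{n+2}-f_n$ form Lunnon's \emph{Pagoda sequence} (see~\cite{L09} and~\cite[\S7]{ANL}). Their generating series is
$$\Xi\,=\,\sum_{n\ge1}(f_{n+2}-f_n)t^{-n}\,=\,\langle(t^2-1)\Phi\rangle.$$

\begin{thm}
If the characteristic of $\K$ is zero or is congruent to 3 modulo 4, then $c_\K(\Phi)=2^{-4}$ and $c_\K(\Xi)=2^{-2}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:extension}, one may replace $\K$ with its prime field, in which $-1$ is not a square. The value of $c_\K(\Phi)$ is then obtained as in Section~\ref{sec:reduction}. For $\Xi$, apply Lemma~\ref{lem:reduction} to the series $\Phi$, the polynomial $P=(t^2-1)t^kN$ and the multiplier $t^eR_j(-t^q)$, whose degree is at most $\deg N+2$. In view of~\eqref{eq:identity}, this gives $|N|\cdot\fr{Nt^k\Xi}\ge2^{-2}$. Equality holds for $N=1$ and $k=7$, since $f_{10}-f_8=0$ and $f_{11}-f_9=1$.
\end{proof}

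\subsection{On the Series of Lai and Sprang in Odd Characteristic}

Let $p$ be an odd prime and let $2d$ be the largest power of 2 dividing $p-1$. The polynomial $t^d+1$ has $d$ distinct roots in $\F_p$, which form a set $Z$. None of them is a square, as $\F_p^\times$ has no element of order $4d$. The series considered in~\cite{LS} is
$$\Lambda=\sum_{n\ge1}\lambda_nt^{-n},\qquad\text{where}\qquad\lambda_{2^v(2m+1)}=\sum_{\zeta\in Z}\zeta^m.$$
The next statement is the $t$--adic case of~\cite[Theorem~1.2]{LS}.

\begin{thm}[Lai and Sprang]
For every field $\K$ of characteristic $p$, one has $c_\K(\Lambda)\ge2^{-4d}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:extension}, assume that $\K=\F_p$. Let $q$ be a power of 2. Adding $2dq$ to $n=2^v(2m+1)$ increases $m$ by a multiple of $2d$ if $2^v<q$, and by $d$ if $2^v=q$. Since $\zeta^d=-1$ for $\zeta\in Z$, the analogue of Lemma~\ref{lem:differences} reads
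\begin{align*}
L_\Lambda\big((t^{2dq}-1)\,t^n\big)&=0\qquad\text{if }q\nmid n,\\
L_\Lambda\big((t^{2dq}-1)\,t^{(2m+1)q}F(t^{2q})\big)&=-2\sum_{\zeta\in Z}\zeta^mF(\zeta).
\end{align*}
Given $N\ne0$ and $k\ge0$, write $(t^{2d}-1)N=(t^{2dq}-1)R$ with $R\in\K[t]$ and with $q$ a power of 2 as large as possible, and decompose $R$ as in~\eqref{eq:R}. Some $R_j$ is not divisible by $t^{2d}+1=\prod_{\zeta\in Z}(t^2-\zeta)$. These factors being pairwise coprime, $R_j$ leaves a non--zero remainder $a+bt$ modulo $t^2-\omega$ for some $\omega\in Z$. Let $E$ be the polynomial of degree $d-1$ which equals 1 at $\omega$ and 0 on the rest of $Z$. Choose $e$ and $m$ as in Section~\ref{sub:building} and set
$$M\,=\,t^e\,(t^{2d}-1)\,E(t^{2q})\,R_j(-t^q).$$
Then $\deg M\le2dq+2d+\deg R=\deg N+4d$. As in Section~\ref{sub:verifying}, only the term $i=j$ contributes to $L_\Lambda(t^kNM)$. Writing $R_j(t)R_j(-t)=F(t^2)$, one obtains
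$$L_\Lambda(t^kNM)\,=\,-2\sum_{\zeta\in Z}\zeta^mE(\zeta)F(\zeta)\,=\,-2\,\omega^m\,(a^2-\omega b^2).$$
This is non--zero as $\omega$ is not a square, and Lemma~\ref{lem:reduction} concludes the proof.
\end{proof}

Every element of a finite field of characteristic 2 is a square, so the method gives no information in that case.

\end{document}
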